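\documentclass[twoside,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,latexsym}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\eps}{\varepsilon}

\title[Prescribing the Arens Products]{The two Arens products can be prescribed independently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take any two Banach algebra products on a Banach space $X$. We construct a Banach algebra $\A$ with $\A^{**}=J\oplus X^{**}$, where $J$ is a radical ideal for both Arens products, and where the first and second Arens products restrict on $X$ to the two given ones. A commutative version shows that every Banach algebra embeds in the bidual of a commutative Banach algebra, and that such a bidual can be $\B(\ell^2)$ modulo its radical. We also give a Banach algebra whose bidual is semisimple for one Arens product and radical for the other, and a Beurling algebra for which one radical has square zero while the other is as large as possible.
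\end{abstract}

\maketitle

\section{Introduction}

Arens \cite{Ar} showed that the multiplication of a Banach algebra $\A$ has two natural extensions to $\A^{**}$, which we write as $\Box$ and $\Diamond$. They differ only in the order in which two limits are taken. They agree on $\A$, which is weak*-dense, and each of them determines the other. One might therefore expect the algebras $(\A^{**},\Box)$ and $(\A^{**},\Diamond)$ to have a good deal of structure in common.

A natural test of this expectation is the Jacobson radical, whose study in biduals began with Civin and Yood \cite{CY}. Dales and Lau observed that the bidual of $\K(c_0)$ is semisimple for just one of the products \cite[Example 6.2]{DL}, and they asked whether the two radicals can differ for a Beurling algebra. White \cite{W} recently showed that they can. He found a weight on $\F_3$ and an element of the resulting bidual which belongs to one radical only. His paper is motivated by the general problem of how far apart the radicals can be, which we put in the following form.

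\begin{question}\label{Q}
Which pairs of multiplications occur as the two Arens products? In particular, what does the radical, or the semisimple quotient, for one product tell us about the other product?
\end{question}

Our main theorem says that every pair occurs, once we allow a common radical summand. By a \textit{double Banach algebra} we mean a Banach space $X$ with two products $\cdot_1$ and $\cdot_2$, each of which makes it a Banach algebra. No compatibility between the products is assumed. We write $\Box_1$ for the first Arens extension of $\cdot_1$ to $X^{**}$, and $\Diamond_2$ for the second Arens extension of $\cdot_2$.

\begin{theorem}\label{main}
Let $X$ be a double Banach algebra. There is a radical Banach algebra $\A$, separable if $X$ is, and a decomposition $\A^{**}=J\oplus Y$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The space $J$ is the norm closure of an increasing union of subspaces, each of which is a nilpotent ideal for both Arens products.
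\item[\rm(ii)] The space $Y$ is weak*-closed and is a subalgebra for both Arens products. There is a weak*-continuous isomorphism of Banach spaces $Y\to X^{**}$ which takes $\Box$ to $\Box_1$ and $\Diamond$ to $\Diamond_2$.
\end{enumerate}
If $x\cdot_2y=y\cdot_1x$ for all $x,y\in X$, then $\A$ can be taken to be commutative.
\end{theorem}

Identifying $Y$ with $X^{**}$, we obtain both radicals exactly:
\begin{equation}\label{eqrad}
\rad(\A^{**},\Box)=J\oplus\rad(X^{**},\Box_1),\qquad
\rad(\A^{**},\Diamond)=J\oplus\rad(X^{**},\Diamond_2).
\end{equation}
On the subspace $X$ the Arens products are just $\cdot_1$ and $\cdot_2$. The finite-dimensional case already shows that the only polynomial identities satisfied by $\Box$ and $\Diamond$ in every bidual are the consequences of their two associative laws. It also gives, for example, a bidual whose two radicals are equal, but whose semisimple quotients are $M_2(\C)$ and $\C^4$.

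Arens knew that the bidual of a commutative Banach algebra need not be commutative. The last sentence of Theorem \ref{main} shows that there is no limit to this failure: \textit{every} Banach algebra is isomorphic to a closed subalgebra of such a bidual. Moreover, the bidual of every C*-algebra occurs as its semisimple quotient (Corollary \ref{corcomm}).

The two radicals in \eqref{eqrad} share the ideal $J$. A separate construction shows that in general they need not share anything.

\begin{theorem}\label{extreme}
There is a non-zero separable Banach algebra $\B$ such that
$$\rad(\B^{**},\Box)=\{0\}\qquad\text{and}\qquad\rad(\B^{**},\Diamond)=\B^{**}.$$
\end{theorem}

The closest earlier result is due to Read \cite{R}, who built a radical operator algebra with semisimple bidual. The two products coincide in his example. The abstract of \cite{R} remarks in passing that an element of the original algebra lies in one radical of the bidual if and only if it lies in the other. Theorem \ref{extreme} shows that this is not so, although Read's theorems are unaffected.

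The same method strengthens the conclusion of \cite{W}, at the cost of using the free group $\F_\infty$ on countably many generators.

\begin{theorem}\label{beurling}
There is a weight $\omega\geq1$ on $\F_\infty$ with the following properties. The ideal $Z=\rad(\ell^1(\F_\infty,\omega)^{**},\Box)$ has square zero, and $\rad(\ell^1(\F_\infty,\omega)^{**},\Diamond)$ is the whole of $C=c_0(\F_\infty,1/\omega)^\perp$. Both $Z$ and $C$ are ideals for both products, and $C/Z$ is a non-zero algebra which is semisimple for $\Box$ and radical for $\Diamond$.
\end{theorem}

A small change gives a symmetric weight with distinct radicals, a case left open in \cite{W} (Remark \ref{symmetric}). We do not treat the questions in \cite{W} about unweighted group algebras.

Theorem \ref{main} is in the spirit of Lindenstrauss's theorem that every separable Banach space has the form $E^{**}/E$ \cite{L}. Its proof uses several existing ideas. We define a norm by assigning costs to an infinite set of generators, which is a linear version of the method used to build weights in \cite[Example 9.17]{DL}, where it is attributed to Feinstein, and in \cite{W0,W}. We encode two associative products by permutations, following Pirashvili \cite{P}. Our generators are sums of averages of rapidly increasing length, a device familiar from Banach space theory \cite{GM}. The last step is a version of the Davis--Figiel--Johnson--Pe{\l}czy\'nski construction \cite{DFJP}, which was adapted to Banach algebras by Blanco, Kaijser and Ransford \cite{BKR}. The main new ingredient is Proposition \ref{key}, which shows that our norm does not collapse.

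Section 2 fixes notation, and Section 3 explains the plan of the main proof. The algebraic part of that proof is in Section 4, the key estimate is in Section 5, and the proof is completed in Section 6. Theorems \ref{extreme} and \ref{beurling} are proved in Sections 7 and 8, which can be read directly after Section 2.

\section{Background and Notation}

\subsection{Banach Algebras}
All spaces are complex, and $\N=\{1,2,\ldots\}$. For $F,F'\subseteq\N$, we write $F<F'$ if every element of $F$ is smaller than every element of $F'$.

Let $\A$ be a Banach algebra, not necessarily unital. If $a_\alpha\to\Phi$ and $b_\beta\to\Psi$ in the weak*-topology of $\A^{**}$, where $a_\alpha,b_\beta\in\A$, then
\begin{equation}\label{eqArens}
\Phi\Box\Psi=\lim_\alpha\lim_\beta a_\alpha b_\beta,\qquad
\Phi\Diamond\Psi=\lim_\beta\lim_\alpha a_\alpha b_\beta .
\end{equation}
The second adjoint of a bounded homomorphism is a homomorphism for both products. We sometimes use norms which only satisfy $\|ab\|\leq c\|a\|\|b\|$. Multiplying such a norm by $c$ makes it submultiplicative.

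The radical $\rad\A$ is the largest left ideal, and also the largest right ideal, whose elements are all quasi-nilpotent. It is a closed two-sided ideal. We call $\A$ \textit{radical} if $\rad\A=\A$. A surjective homomorphism maps the radical into the radical. If $I\subseteq\rad\A$ is a closed ideal, then $\rad(\A/I)=(\rad\A)/I$. An ideal in a semisimple algebra is semisimple. These facts can be found in \cite{D}.

\subsection{Weighted Semigroup Algebras}
Let $S$ be a semigroup, and let $\omega\colon S\to(0,\infty)$ be submultiplicative. For $\Phi\in\ell^1(S,\omega)^{**}$ and $f\in\ell^\infty(S,1/\omega)$ we also write $\int f\,d\Phi$ for $\langle\Phi,f\rangle$. Given $U\subseteq S$, define $\Phi_U$ by $\langle\Phi_U,f\rangle=\langle\Phi,1_Uf\rangle$. The set function $U\mapsto\|\Phi_U\|$ is finitely additive. We say that $U$ \textit{carries} $\Phi$ if $\Phi_U=\Phi$. In this notation
\begin{align}
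\langle\Phi_1\Box\cdots\Box\Phi_n,f\rangle&=\int\cdots\int f(u_1\cdots u_n)\,d\Phi_n(u_n)\cdots d\Phi_1(u_1),\label{eqbox}\\
\langle\Phi_1\Diamond\cdots\Diamond\Phi_n,f\rangle&=\int\cdots\int f(u_1\cdots u_n)\,d\Phi_1(u_1)\cdots d\Phi_n(u_n).\label{eqdiamond}
\end{align}
In either formula we may restrict each $u_i$ to a set which carries $\Phi_i$. This set may depend on $u_1,\ldots,u_{i-1}$ in \eqref{eqbox}, and on $u_{i+1},\ldots,u_n$ in \eqref{eqdiamond}. In particular, if $\omega(u_1\cdots u_n)\leq c\prod\omega(u_i)$ for all tuples satisfying such restrictions, then the corresponding product has norm at most $c\prod\|\Phi_i\|$.

\section{Outline of the Proof}

Fix a double Banach algebra $X$. We start from an algebra $T$ generated by copies $x^{(1)},x^{(2)},\ldots$ of each $x\in X$, and we intend $x$ to be represented in the bidual by $\lim_nx^{(n)}$. By \eqref{eqArens}, the first Arens product sees $x^{(n)}y^{(m)}$ only for $n<m$, and the second sees it only for $n>m$. We therefore define a linear map $\phi\colon T\to X$ which evaluates this product as $x\cdot_1y$ in the first case and as $x\cdot_2y$ in the second.

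We then look for an algebra norm with two properties:
\begin{enumerate}
\item the map $\phi$ is bounded;
\item elements of $\ker\phi$ such as $x^{(n)}y^{(m)}-(x\cdot_1y)^{(n)}$, where $n<m$, tend weakly to zero as their indices tend to infinity.
\end{enumerate}
We force (2) by declaring that certain long sums of these elements have bounded norm. The difficulty is to keep (1), since $\phi$ must then be controlled on arbitrary products of the long sums.

An element of $\ker\phi$ can contribute to such a product only if another factor has an index in the interval that it occupies. That factor lies either to its left or to its right. We count the two kinds of contribution by reading the product in opposite directions, and combine the counts using the Cauchy--Schwarz inequality.

Finally, an interpolation argument ensures that the bidual contains nothing else. Each of its elements is the sum of a part living at infinitely large indices, which is determined by its image in $X^{**}$, and a norm limit of elements of nilpotent ideals.

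\section{Basic Lemmas on Monomials}

For each non-empty finite sequence $(n_1,\ldots,n_k)$ of distinct natural numbers, take a copy of the algebraic tensor power $X^{\otimes k}$ with its projective norm. We write its elementary tensors as
$$x_1^{(n_1)}x_2^{(n_2)}\cdots x_k^{(n_k)},$$
and call them \textit{monomials} of \textit{degree} $k$ with \textit{indices} $n_1,\ldots,n_k$. Let $T$ be the algebraic direct sum of these spaces, and let $|a|$ be the sum of the norms of the components of $a\in T$. The product of two monomials is zero if they share an index, and otherwise it is their concatenation. This makes $(T,|\cdot|)$ a normed algebra. We write $\ind a$ for the finite set of indices which occur in the non-zero components of $a$.

When $x\cdot_2y=y\cdot_1x$ for all $x,y$, which we call the \textit{commutative case}, we change the definition. We use only increasing sequences, and after concatenating two monomials we sort the factors by index. Then $T$ is commutative. Only the proof of the next lemma distinguishes between the two cases.

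\begin{lemma}\label{phi}
There is a linear map $\phi\colon T\to X$ with the following properties.
\begin{enumerate}
\item[\rm(i)] We have $\phi(x^{(n)})=x$ and $\|\phi(a)\|\leq|a|$.
\item[\rm(ii)] If $\ind a<\ind b$, then $\phi(ab)=\phi(a)\cdot_1\phi(b)$ and $\phi(ba)=\phi(b)\cdot_2\phi(a)$.
\item[\rm(iii)] Let $I\subseteq\N$ be an interval, and let $d\in\ker\phi$ with $\ind d\subseteq I$. If $u,v\in T$ have no indices in $I$, then $\phi(udv)=0$. Either of $u$ and $v$ may be omitted.
\end{enumerate}
\end{lemma}

\begin{proof}
In the commutative case, set $\phi(x_1^{(n_1)}\cdots x_k^{(n_k)})=x_1\cdot_1x_2\cdot_1\cdots\cdot_1x_k$. Parts (i) and (ii) are immediate. Part (iii) holds because the factors with indices in $I$ remain adjacent after sorting.

Now consider the general case. A \textit{cut} of a sequence of distinct numbers is a division into a non-empty initial part $F$ and a non-empty final part $F'$ such that either $F<F'$ or $F'<F$. We call the cut \textit{ascending} or \textit{descending} accordingly. A cut of a monomial means a cut of its sequence of indices. Set $\phi(x^{(n)})=x$. For a monomial $w$ of degree at least two, define recursively
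$$\phi(w)=\begin{cases}
\phi(w')\cdot_1\phi(w'')&\text{if $w=w'w''$ is an ascending cut},\\
\phi(w')\cdot_2\phi(w'')&\text{if $w=w'w''$ is a descending cut},\\
0&\text{if $w$ has no cut}.
\end{cases}$$
Comparing the first and last indices shows that all cuts of $w$ have the same direction. Two different cuts divide $w$ as $w_1w_2w_3$. By induction and associativity they both give the value $\phi(w_1)\cdot_i\phi(w_2)\cdot_i\phi(w_3)$, for the same $i$. Thus the definition is consistent. It is multilinear and contractive in the entries of $w$, so it defines a linear map satisfying (i) and (ii).

For (iii) we may suppose that $u$ and $v$ are monomials, possibly empty, with no common index. We claim that there is a linear map $\Lambda\colon X\to X$ such that $\phi(uwv)=\Lambda\phi(w)$ for every monomial $w$ with indices in $I$. This implies (iii). We use induction on the total degree of $u$ and $v$. If both are empty, take the identity map.

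Otherwise, consider $ux^{(n)}v$ for some $n\in I$. If it has a cut, then every $uwv$ has a cut of the same direction in the corresponding place. Hence $\phi(uwv)$ has the form $\phi(u')\cdot_i\phi(u''wv)$ or $\phi(uwv')\cdot_i\phi(v'')$, and the induction hypothesis applies.

Suppose that $ux^{(n)}v$ has no cut. Then a cut of $uwv$ would have to fall strictly inside $w$. If it were ascending, we would have $\ind u<I<\ind v$, since $I$ is an interval containing no index of $u$ or $v$. This would give a cut of $ux^{(n)}v$. Descending cuts are excluded in the same way, so we may take $\Lambda=0$.
\end{proof}

For $N\geq0$, let $P_N\colon T\to T$ be the projection which fixes the monomials whose indices all exceed $N$, and annihilates the others.

\begin{lemma}\label{PN}
Each $P_N$ is a homomorphism, and $P_MP_N=P_{\max(M,N)}$. Every product of $N+1$ elements of $\ker P_N$ is zero.
\end{lemma}

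\begin{proof}
The first sentence is clear on monomials. If each of $N+1$ monomials has an index at most $N$, then two of them share an index.
\end{proof}

\section{Proof of the Key Estimate}

Let $k\in\N$. We say that $a\in T$ is \textit{$k$-small} if $|a|\leq1$ and $\ind a$ has at most $k$ elements. A \textit{$k$-sum} is an element
\begin{equation}\label{eqsum}
D=\sum_{l=1}^L\frac1{N_l}\sum_{i=1}^{N_l}d_{l,i}
\end{equation}
for which there are non-empty finite intervals
$$I_{1,1}<\cdots<I_{1,N_1}<I_{2,1}<\cdots<I_{L,N_L}$$
satisfying the following conditions:
\begin{enumerate}
\item each $d_{l,i}$ is $k$-small, $\phi(d_{l,i})=0$, and $\ind d_{l,i}\subseteq I_{l,i}$;
\item $N_{l+1}\geq M_l^4$ for $l<L$, where $M_l=\max I_{l,N_l}$.
\end{enumerate}
We allow $d_{l,i}=0$. There is no restriction on the number $L$ of averages.

A \textit{generator of size $k$} is a $k$-sum. We also count each $x^{(n)}$ with $\|x\|\leq1$ as a generator of size $1$.

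\begin{proposition}\label{key}
Let $g_1,\ldots,g_r$ be generators of sizes $k_1,\ldots,k_r$, and let $R=\sum_jk_j$. Then $\|\phi(g_1\cdots g_r)\|\leq8^R$.
\end{proposition}

\begin{proof}
\underline{Step 1.} We divide each generator into three parts.

Given a $k$-sum $D$ as in \eqref{eqsum}, let $l_0$ be the least $l$ with $M_l>\sqrt R$, or $L+1$ if there is none. Write $D=D^-+D^0+D^+$, where the parts consist of the averages with $l<l_0$, $l=l_0$ and $l>l_0$, respectively. Empty parts are zero. If $g=x^{(n)}$, put $g^0=g$ and $g^\pm=0$.

All indices of $D^-$ are at most $\sqrt R$. Since $M_l\geq l$, it contains at most $\sqrt R$ averages. Thus $D^-/\sqrt R$ and $D^0$ are convex combinations of $k$-small elements.

Relabel the terms of the last part as $D^+=\sum_it_id_i$, where the $d_i$ have pairwise disjoint intervals $I_i$, and each $t_i$ is one of the numbers $1/N_l$. For $l>l_0$ we have $N_l\geq M_{l-1}^4$, and the numbers $M_{l-1}$ are distinct integers greater than $\sqrt R$. Hence
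\begin{equation}\label{eqt}
t_i^{1/2}\leq\frac1R,\qquad
\sum_it_i^{3/2}=\sum_{l>l_0}N_l^{-1/2}\leq\sum_{M\geq2}M^{-2}\leq1 .
\end{equation}

\vskip2mm\noindent
\underline{Step 2.} Let $H\subseteq\{1,\ldots,r\}$. Suppose that $b_j=g_j^+$ for $j\in H$, and that $b_j$ is $k_j$-small for $j\notin H$. We claim that
\begin{equation}\label{eqH}
\|\phi(b_1\cdots b_r)\|\leq2^{\#H}.
\end{equation}

For $j\in H$ write $b_j=\sum_it_{j,i}d_{j,i}$, with intervals $I_{j,i}$, and expand the product. A term is specified by a choice $(i_j)_{j\in H}$, and its coefficient is $\prod_{j\in H}\tau_j$, where $\tau_j=t_{j,i_j}$. Without this coefficient, the term is a product of $r$ factors, each of norm at most one, which together have at most $R$ indices. By Lemma \ref{phi}, its image under $\phi$ has norm at most one. That image is zero unless, for every $j\in H$, the interval $I_{j,i_j}$ contains an index of some other factor.

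For a partition $H=H'\sqcup H''$, let $\Omega$ be the set of choices such that $I_{j,i_j}$ contains an index of an earlier factor for each $j\in H'$, and an index of a later factor for each $j\in H''$. Every contributing choice belongs to one of these $2^{\#H}$ sets. By the Cauchy--Schwarz inequality,
$$\sum_\Omega\prod_{j\in H}\tau_j\leq
\Bigg(\sum_\Omega\prod_{j\in H'}\tau_j^{1/2}\prod_{j\in H''}\tau_j^{3/2}\Bigg)^{1/2}
\Bigg(\sum_\Omega\prod_{j\in H'}\tau_j^{3/2}\prod_{j\in H''}\tau_j^{1/2}\Bigg)^{1/2}.$$

In the first bracket, discard the conditions on $j\in H''$, and choose the $i_j$ in increasing order of $j$. If $j\in H'$, the earlier choices leave at most $R$ possibilities for $i_j$, because the intervals $I_{j,i}$ are disjoint. By \eqref{eqt} their weights $\tau_j^{1/2}$ sum to at most one. If $j\in H''$, the weights $\tau_j^{3/2}$ of all possibilities sum to at most one. So the first bracket is at most one.

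The second bracket is also at most one, as we see by discarding the conditions on $j\in H'$ and choosing in decreasing order of $j$. This proves \eqref{eqH}.

\vskip2mm\noindent
\underline{Step 3.} Expand $g_1\cdots g_r$ as the sum of the products $g_1^{s_1}\cdots g_r^{s_r}$, where $s\in\{-,0,+\}^r$.

If more than $\sqrt R$ of the $s_j$ are equal to $-$, then the product is zero, since each of its monomial terms has a repeated index. Otherwise, Steps 1 and 2 and convexity give
$$\|\phi(g_1^{s_1}\cdots g_r^{s_r})\|\leq(\sqrt R)^{\sqrt R}\,2^{\#\{j\,:\,s_j=+\}}\leq2^R\,2^{\#\{j\,:\,s_j=+\}}.$$
Summing over $s$ gives the bound $2^R4^r\leq8^R$.
\end{proof}

For $a\in T$ define
$$\nu(a)=\inf\sum_i|c_i|\,8^{R_i},$$
where the infimum is over all finite expressions $a=\sum_ic_iw_i$ in which $c_i\in\C$ and $w_i$ is a product of generators of total size $R_i$. This is a submultiplicative seminorm, and $\|\phi(a)\|\leq\nu(a)$ by Proposition \ref{key}. Writing $a_k$ for the part of $a$ of degree $k$, we set
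$$\|a\|_0=\sum_k16^k|a_k|,\qquad\|a\|_1=\sup_{N\geq0}\nu(P_Na).$$
Both are submultiplicative, and each $P_N$ is contractive for both. If $a$ has degree at most $k$, then $\|a\|_1\leq8^k|a|$, by the definition of the projective norm. Hence
\begin{equation}\label{eqcompare}
\|\phi(a)\|\leq\|a\|_1\leq\|a\|_0\quad(a\in T).
\end{equation}

\begin{lemma}\label{functional}
Let $f$ be a linear functional on $T$ with $|f(a)|\leq\|a\|_1$ for all $a$. There exist $\xi\in X^*$ with $\|\xi\|\leq8$, and numbers $\gamma_N\to0$, such that
$$|(f-\xi\circ\phi)(P_Na)|\leq\gamma_N\|a\|_0\quad(a\in T,\ N\in\N).$$
\end{lemma}

\begin{proof}
Let $D$ be a $k$-sum. The map $P_N$ either fixes or annihilates each $d_{l,i}$, with at most one exception. So $P_ND$ is the sum of a $k$-sum and a $k$-small element, and therefore $\|D\|_1\leq2\cdot8^k$.

Let $\delta_k(N)$ be the supremum of $|f(d)|$ over the $k$-small elements $d\in\ker\phi$ whose indices all exceed $N$. It decreases with $N$, and we claim that it tends to zero. If not, there is $\delta>0$ such that we can find these elements with $f(d)\geq\delta$ for every $N$. Choosing them one after another, we obtain for every $L$ a $k$-sum $D$ with $f(D)\geq L\delta$. This contradicts the bound on $\|D\|_1$.

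Define $\xi_n(x)=f(x^{(n)})$, so that $\|\xi_n\|\leq8$. Applying $f$ to $x^{(n)}-x^{(m)}$ shows that $\|\xi_n-\xi_m\|\leq2\delta_2(N)$ for $m,n>N$. Let $\xi=\lim_n\xi_n$.

Let $w$ be a monomial of degree $m$, with entries in the unit ball of $X$ and with all indices greater than $N$. Let $n$ be one of its indices. If $m\leq k$, then $\frac12(w-\phi(w)^{(n)})$ is a $k$-small element of $\ker\phi$, so that
$$|f(w)-\xi(\phi(w))|\leq2\delta_k(N)+2\delta_2(N).$$
If $m>k$, then $|f(w)-\xi(\phi(w))|\leq8^m+8\leq2^{-k}16^m$. We may therefore take
$$\gamma_N=\inf_k\big(2\delta_k(N)+2\delta_2(N)+2^{-k}\big),$$
which tends to zero.
\end{proof}

\section{Proof of the Main Result}

Let $\eps_0=1$, $\eps_1=1/2$ and $\eps_{j+1}=\eps_j^2$ for $j\geq1$. For $a\in T$ define
$$K_j(a)=\inf_{p\in T}\big(\eps_j\|p\|_0+\|a-p\|_1\big),\qquad
\|a\|=\Big(\sum_{j\geq0}K_j(a)^2\Big)^{1/2}.$$
The seminorms $K_j$ decrease with $j$, and $K_0=\|\cdot\|_1$ by \eqref{eqcompare}. Since $K_j(a)\leq\eps_j\|a\|_0$, we have $\|a\|_1\leq\|a\|\leq2\|a\|_0$. If $\|a\|\leq1$ and $j\geq1$, then $K_j(a)<j^{-1/2}$, so there is $p\in T$ with
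\begin{equation}\label{eqabsorb}
\|p\|_0\leq\eps_j^{-1},\qquad\|a-p\|_1\leq j^{-1/2}.
\end{equation}

\begin{lemma}
We have $\|ab\|\leq6\|a\|\|b\|$ for all $a,b\in T$.
\end{lemma}

\begin{proof}
Fix $j\geq1$ and $p,q\in T$. Put $\alpha=\eps_j\|p\|_0+\|a-p\|_1$ and $\beta=\eps_j\|q\|_0+\|b-q\|_1$. From $ab-pq=(a-p)b+p(b-q)$ we get
$$K_{j+1}(ab)\leq\alpha\beta+\alpha\|b\|_1+(\|a\|_1+\alpha)\beta .$$
Taking infima, and using $K_j\leq\|\cdot\|_1$, gives
$$K_{j+1}(ab)\leq2K_j(a)\|b\|_1+2\|a\|_1K_j(b).$$
Also $K_1(ab)\leq K_0(ab)\leq\|a\|_1\|b\|_1$. Hence $\|ab\|\leq(4+\sqrt2)\|a\|\|b\|$.
\end{proof}

Let $\A$ be the completion of $T$ for $\|\cdot\|$, after dividing out the elements of seminorm zero. It is a Banach algebra, it is separable if $X$ is, and it is commutative in the commutative case. The maps $\phi$ and $P_N$ extend to contractions on $\A$, which we denote by the same symbols.

Let $E_j$ be the corresponding completion for $K_j$, and let $\pi_j\colon\A\to E_j$ be the natural map. Then $\A$ embeds isometrically in the $\ell^2$-sum of the $E_j$. This has two consequences. First,
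\begin{equation}\label{eqbidualnorm}
\|\Phi\|^2=\sum_{j\geq0}\|\pi_j^{**}\Phi\|^2\quad(\Phi\in\A^{**}).
\end{equation}
Second, by the Hahn--Banach theorem the ranges of the maps $\pi_j^*$ span a dense subspace of $\A^*$. Since $K_j\leq\|\cdot\|_1$, the functionals which are bounded for $\|\cdot\|_1$ are therefore norm-dense in $\A^*$.

\begin{lemma}\label{converge}
For each $\Phi\in\A^{**}$, the sequence $(P_N^{**}\Phi)$ converges in norm.
\end{lemma}

\begin{proof}
We may assume that $\|\Phi\|\leq1$. Let $N_1<\cdots<N_{2m}$, and put $Q_i=P_{N_{2i-1}}-P_{N_{2i}}$. These maps project onto disjoint families of components of $T$, so $\sum_i\|Q_ip\|_0\leq\|p\|_0$ for $p\in T$. By \eqref{eqabsorb},
$$\sum_{i=1}^m\|Q_ia\|_1\leq\eps_j^{-1}+2mj^{-1/2}\quad(a\in T,\ \|a\|\leq1,\ j\geq1).$$
By Goldstine's theorem and weak*-lower semicontinuity of the norm, the same bound holds for $\sum_i\|\pi_0^{**}Q_i^{**}\Phi\|$.

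If $(\pi_0^{**}P_N^{**}\Phi)$ were not Cauchy, there would be $\delta>0$ such that, for every $m$, this last sum could be made at least $m\delta$. That is impossible if we first choose $j$ with $2j^{-1/2}<\delta$ and then take $m$ large. So this sequence is Cauchy, and hence so is $(\pi_j^{**}P_N^{**}\Phi)_N$ for every $j$.

Each $P_N$ is contractive for $K_j$, so $\|\pi_j^{**}P_N^{**}\Phi\|\leq\|\pi_j^{**}\Phi\|$. The result now follows from \eqref{eqbidualnorm} and dominated convergence.
\end{proof}

Define $P\Phi=\lim_NP_N^{**}\Phi$. Since the limit is in norm, $P$ is a homomorphism for both Arens products. By Lemma \ref{PN} we have $P_N^{**}P=P$. Thus $P$ is a projection, and $\A^{**}=J\oplus Y$, where
$$J=\ker P,\qquad Y=\{\Phi\in\A^{**}:P_N^{**}\Phi=\Phi\text{ for all }N\}.$$
For both products $J$ is an ideal and $Y$ is a subalgebra. Clearly $Y$ is weak*-closed.

\begin{proposition}\label{tail}
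The map $\phi^{**}$ restricts to a bijection $Y\to X^{**}$ which takes $\Box$ to $\Box_1$ and $\Diamond$ to $\Diamond_2$.
\end{proposition}

\begin{proof}
Let $f$, $\xi$ and $\gamma_N$ be as in Lemma \ref{functional}, and put $h=f-\xi\circ\phi$. Then $|h(a)|\leq9\|a\|_1$ for $a\in T$. By \eqref{eqabsorb},
$$\|h\circ P_N\|_{\A^*}\leq\gamma_N\eps_j^{-1}+9j^{-1/2}\quad(j\geq1),$$
so $h\circ P_N\to0$ in $\A^*$. For $\Phi\in Y$ we have $\langle\Phi,h\rangle=\langle\Phi,h\circ P_N\rangle$ for all $N$, and hence
$$\langle\Phi,f\rangle=\langle\phi^{**}\Phi,\xi\rangle .$$
The scalar multiples of such functionals $f$ are dense in $\A^*$. It follows that $\phi^{**}$ is injective on $Y$.

The maps $s_n\colon X\to\A$ given by $s_n(x)=x^{(n)}$ are uniformly bounded. They satisfy $\phi s_n=\mathrm{id}_X$, and $P_Ns_n=s_n$ for $n>N$. Given $\chi\in X^{**}$, any weak*-accumulation point of $(s_n^{**}\chi)$ therefore lies in $Y$ and is mapped to $\chi$. This proves surjectivity.

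Let $\Phi,\Psi\in Y$. If $a\in T$ has all its indices at most $N$, then Lemma \ref{phi}(ii) gives
$$\phi(a\,P_Nb)=\phi(a)\cdot_1\phi(P_Nb)\quad(b\in T).$$
Let $b$ tend weak* to $\Psi$. Since $P_N^{**}\Psi=\Psi$, we get $\phi^{**}(a\Box\Psi)=\phi(a)\,\Box_1\,\phi^{**}\Psi$ for every $a\in T$. Now let $a$ tend weak* to $\Phi$, to obtain $\phi^{**}(\Phi\Box\Psi)=\phi^{**}\Phi\,\Box_1\,\phi^{**}\Psi$.

Similarly, if $b\in T$ has all its indices at most $N$, then $\phi((P_Na)b)=\phi(P_Na)\cdot_2\phi(b)$ for $a\in T$. Letting first $a$ tend to $\Phi$, and then $b$ tend to $\Psi$, gives $\phi^{**}(\Phi\Diamond\Psi)=\phi^{**}\Phi\,\Diamond_2\,\phi^{**}\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (ii) follows from Proposition \ref{tail} and the open mapping theorem.

The spaces $J_N=\ker P_N^{**}$ increase with $N$, are contained in $J$, and are ideals for both products. The subspace $(\mathrm{id}-P_N)T$ is weak*-dense in $J_N$. By Lemma \ref{PN} and \eqref{eqArens}, the $(N+1)$st power of $J_N$ is zero for either product. If $\Phi\in J$, then $\Phi$ is the norm limit of the elements $\Phi-P_N^{**}\Phi\in J_N$. This proves (i).

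In particular $J$ is contained in both radicals, which gives \eqref{eqrad}. Every element of $T$ is annihilated by some $P_N$, so $\A\subseteq J$. Hence every element of $\A$ is quasi-nilpotent, and $\A$ is radical.
\end{proof}

\begin{corollary}\label{corcomm}
Let $B$ be a Banach algebra. There is a commutative radical Banach algebra $\A$ such that $(\A^{**},\Box)$ contains a closed subalgebra isomorphic to $B$, and has the same semisimple quotient as $(B^{**},\Box)$. In particular, there is a separable commutative Banach algebra $\A$ with $\A^{**}/\rad\A^{**}\cong\B(\ell^2)$.
\end{corollary}

\begin{proof}
Give $X=B$ its own product and the opposite product, and use \eqref{eqrad}. For the last statement take $B=\K(\ell^2)$.
\end{proof}

\begin{corollary}
Let $B_1$ and $B_2$ be Banach algebras. There is a Banach algebra $\A$ such that $(\A^{**},\Box)$ has the same semisimple quotient as $(B_1^{**},\Box)$, and $(\A^{**},\Diamond)$ has the same semisimple quotient as $(B_2^{**},\Diamond)$.
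\end{corollary}

\begin{proof}
Let $X=B_1\oplus B_2$ with the maximum norm. Let $\cdot_i$ be multiplication in the $i$th coordinate and zero in the other, and use \eqref{eqrad}.
\end{proof}

All separable pairs can be seen in the quotients of a single Beurling algebra. We write $x_1,x_2,\ldots$ for the free generators of $\F_\infty$, and $|w|$ for the length of a reduced word $w$.

\begin{corollary}
Let $X$ be a separable double Banach algebra. There is a bounded linear surjection from $\ell^1(\F_\infty,2^{|\cdot|})^{**}$ onto the unitisation $\C1\oplus X^{**}$ which takes $\Box$ to $\Box_1$ and $\Diamond$ to $\Diamond_2$.
\end{corollary}

\begin{proof}
Give $\A$ a submultiplicative norm, and let $(a_n)$ be dense in its unit ball. The elements $1+a_n/2$ and their inverses have norm at most $2$. So $\delta_{x_n}\mapsto1+a_n/2$ defines a bounded homomorphism into $\C1\oplus\A$. It is surjective, because the $a_n$ have uniformly bounded preimages. Compose its second adjoint with the quotient map by $J$.
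\end{proof}

\section{A Bidual That Is Both Semisimple and Radical}

Let $S$ be the semigroup of non-empty words in the alphabet $\N$. A \textit{dominated pair} in $w=n_1\cdots n_k$ is a pair of positions $j<l$ such that $n_j\geq n_i$ whenever $j<i\leq l$. Let $p(w)$ be the number of dominated pairs, and put $\eta(w)=2^{-p(w)}$.

\begin{lemma}\label{pairs}
\begin{enumerate}
\item[\rm(i)] Let $u_1,\ldots,u_n\in S$, and let $m_i$ be the largest letter of $u_i$. Then $\eta(u_1\cdots u_n)\leq\eta(m_1\cdots m_n)\prod_i\eta(u_i)$.
\item[\rm(ii)] Let $w=u_1m_1\cdots u_nm_n$, where each $u_i$ has length $k\geq0$, and each $m_i$ is a letter larger than all letters before it. Then $p(w)\leq nk^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), mark one occurrence of $m_i$ in each $u_i$. Each dominated pair of $m_1\cdots m_n$ gives a dominated pair of marked positions, in addition to the pairs inside the words $u_i$. For (ii), every dominated pair lies inside $u_1$ or inside one of the words $m_iu_{i+1}$. So there are at most $n\binom{k+1}2\leq nk^2$ of them.
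\end{proof}

By (i), $\eta$ is submultiplicative. In this section $|a|$ denotes the norm of $\ell^1(S,\eta)$ or of its bidual, and $a_k$ denotes the part of $a$ on the words of length $k$. Define
$$\B=\Big\{a\colon S\to\C\ :\ \|a\|^2=\sum_{k\geq1}k^2|a_k|^2<\infty\Big\}.$$
The Cauchy--Schwarz inequality gives $|a|\leq\frac32\|a\|$. Since $k|(ab)_k|\leq\sum_{i+j=k}(i+j)|a_i||b_j|$, Young's inequality gives
\begin{equation}\label{eqLeibniz}
\|ab\|\leq\|a\||b|+|a|\|b\|\leq3\|a\|\|b\|.
\end{equation}
Thus $\B$ is a separable Banach algebra.

As $\B$ is an $\ell^2$-sum, the elements of $\B^{**}$ are the norm-convergent sums $\Phi=\sum_k\Phi_k$, where $\Phi_k\in\ell^1(S,\eta)^{**}$ is carried by $\N^k$ and $\|\Phi\|^2=\sum_kk^2|\Phi_k|^2<\infty$. Both Arens products respect this grading. On homogeneous elements they are given by \eqref{eqbox} and \eqref{eqdiamond}.

\begin{proposition}\label{semisimple}
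The algebra $(\B^{**},\Box)$ is semisimple.
\end{proposition}

\begin{proof}
Let $\Phi\neq0$, and let $\Phi_k$ be its first non-zero component. Since $\eta\leq1$, we can choose $f\colon\N^k\to\C$ with $|f|\leq1$ and $\langle\Phi_k,f\rangle=c>0$. Let $\Psi$ be a weak*-accumulation point of the sequence $(\delta_m)$ of point masses at the one-letter words.

For $w$ as in Lemma \ref{pairs}(ii), set $f_n(w)=\prod_if(u_i)$, and set $f_n=0$ on all other words. Then $|f_n|\leq2^{nk^2}\eta$. Every cofinite set of letters carries $\Psi$, so \eqref{eqbox} gives
$$\langle(\Phi_k\Box\Psi)^{\Box n},f_n\rangle=c^n.$$
The element $(\Phi_k\Box\Psi)^{\Box n}$ is the component of $(\Phi\Box\Psi)^{\Box n}$ of degree $n(k+1)$. Hence $\|(\Phi\Box\Psi)^{\Box n}\|\geq(2^{-k^2}c)^n$ for all $n$. So $\Phi\Box\Psi$ is not quasi-nilpotent, and $\Phi$ is not in the radical.
\end{proof}

\begin{lemma}\label{Bradical}
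The algebra $\B$ is radical.
\end{lemma}

\begin{proof}
Let $a\in\B$ with $|a|\leq1$. By \eqref{eqLeibniz} we have $\|a^{2n}\|\leq2\|a^n\||a^n|$, so it is enough to show that $|a^n|^{1/n}\to0$.

Let $\mu_m$ be the sum of $|a(u)|\eta(u)$ over the words $u$ with largest letter $m$. Then $\sum_m\mu_m\leq1$. By Lemma \ref{pairs}(i),
$$|a^n|\leq c_n:=\sum_{m_1,\ldots,m_n}\mu_{m_1}\cdots\mu_{m_n}\,\eta(m_1\cdots m_n).$$
For $z\geq0$ put $g(z)=1+\sum_nc_nz^n$, which is finite when $z<1$. Let $g_m$ be the same series formed using only letters at most $m$. Then $g_0=1$, and $g_m$ increases to $g$.

A word with largest letter $m$ can be written uniquely as $v'mv''$, where the letters of $v'$ are smaller than $m$, and $v'$ and $v''$ may be empty. The displayed letter forms a dominated pair with each letter of $v''$. Therefore
$$g_m(z)\leq g_{m-1}(z)\big(1+\mu_mz\,g(z/2)\big)$$
whenever $g(z/2)$ is finite, and in that case $g(z)\leq\exp(z\,g(z/2))<\infty$. By repeated doubling, $g$ is finite everywhere. Hence $c_n^{1/n}\to0$.
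\end{proof}

\begin{proof}[Proof of Theorem \ref{extreme}]
By Proposition \ref{semisimple}, it remains to show that $(\B^{**},\Diamond)$ is radical. Define $\pi\colon\B^{**}\to\B$ by $\pi(\Phi)(w)=\langle\Phi,1_{\{w\}}\rangle$. This is a contractive projection. It is a homomorphism for both products, because each word has only finitely many factorisations. By Lemma \ref{Bradical}, it suffices to prove that every $\Theta\in\ker\pi$ is quasi-nilpotent for $\Diamond$.

Each component $\Theta_k$ is carried by every cofinite subset of $\N^k$. When we compute $\Theta_{k_1}\Diamond\cdots\Diamond\Theta_{k_n}$ from \eqref{eqdiamond}, we may therefore assume that the largest letters of $u_1,\ldots,u_n$ are strictly decreasing. Lemma \ref{pairs}(i) then gives
$$|\Theta_{k_1}\Diamond\cdots\Diamond\Theta_{k_n}|\leq2^{-\binom n2}\prod_i|\Theta_{k_i}|.$$
Apply the scalar version of \eqref{eqLeibniz} to the convolution powers of the sequence $(|\Theta_k|)$. We obtain $\|\Theta^{\Diamond n}\|\leq2^{-\binom n2}3^n\|\Theta\|^n$, and so $\Theta$ is quasi-nilpotent.
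\end{proof}

\section{An Example Among Beurling Algebras}

To pass from $S$ to a group we must allow for cancellation, and so we limit the number of pairs to which one letter can belong. Let $w=x_{n_1}^{\pm1}\cdots x_{n_k}^{\pm1}\in\F_\infty$ be reduced. We call $n_1,\ldots,n_k$ its indices. Let $q(w)$ be the number of dominated pairs $j<l$ of $n_1\cdots n_k$ which satisfy $l-j\leq n_l$. Put $\sigma(w)=n_1+\cdots+n_k$ and
$$\omega(w)=(1+|w|)\,2^{\sigma(w)-q(w)}.$$

\begin{lemma}\label{weight}
The function $\sigma-q$ does not increase on passing to a subword. The function $\omega$ is a weight, $\omega\geq1$, and
\begin{equation}\label{eqlong}
\frac{\omega(uv)}{\omega(u)\omega(v)}\leq\frac1{1+|u|}+\frac1{1+|v|}\quad(u,v\in\F_\infty).
\end{equation}
\end{lemma}

\begin{proof}
A pair counted by $q$ satisfies $l-j\leq n_l\leq n_j$. So deleting a letter of index $n$ from either end of a word lowers $q$ by at most $n$, and lowers $\sigma$ by exactly $n$. This proves the first statement, and shows that $\sigma-q\geq0$.

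The reduced form of $uv$ is $u'v'$ for subwords $u'$ of $u$ and $v'$ of $v$, and $q(u'v')\geq q(u')+q(v')$. Hence $\sigma-q$ is subadditive. The remaining claims follow from $|uv|\leq|u|+|v|$.
\end{proof}

Write $M=\ell^1(\F_\infty,\omega)^{**}$, and let $M_k$ be the space of elements carried by the words of length $k$. Let $Z$ be the space of elements which are carried by $\{w:|w|>k\}$ for every $k$. Then $M$ is the $\ell^1$-sum of $Z$ and the spaces $M_k$, $k\geq0$. By \eqref{eqlong}, $Z$ has square zero for both products. By \eqref{eqbox} and \eqref{eqdiamond}, any product of an element of $Z$ with an element of $M_k$, in either order, lies in $Z$. So $Z$ is an ideal contained in both radicals.

Let $C=c_0(\F_\infty,1/\omega)^\perp$, which is the $\ell^1$-sum of $Z$ and the spaces $C\cap M_k$. The predual $c_0(\F_\infty,1/\omega)$ is invariant under left and right translations. Hence the natural projection $M\to\ell^1(\F_\infty,\omega)$, whose kernel is $C$, is a homomorphism for both products. Its range is semisimple: since $\omega\geq1$ and $\F_\infty$ is residually finite, the homomorphisms onto the group algebras of finite quotients separate its points. So $C$ is an ideal containing both radicals.

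Call $\Phi\in M_k$ \textit{$m$-separated} if, for every $m'>m$, it is carried by the set $V_{m'}$ of words with no index in $(m,m']$. This property persists when $m$ is increased.

\begin{lemma}\label{separated}
The elements which are $m$-separated for some $m$ are norm-dense in $M_k$, and those which lie in $C$ are norm-dense in $C\cap M_k$.
\end{lemma}

\begin{proof}
Let $\Phi\in M_k$, and let $U_i$ be the set of words having $i$ as an index. A word of length $k$ lies in at most $k$ of these sets, so $\sum_i\|\Phi_{U_i}\|\leq k\|\Phi\|$. For fixed $m$, the elements $\Phi_{V_{m'}}$ therefore converge in norm as $m'\to\infty$. The limit is $m$-separated, and it lies in $C$ if $\Phi$ does. Its distance from $\Phi$ is at most $\sum_{i>m}\|\Phi_{U_i}\|$, which tends to zero with $1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beurling}]
We first show that
\begin{equation}\label{eqnil}
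\|\Theta_1\Diamond\cdots\Diamond\Theta_n\|\leq2^{-\binom n2}\prod_i\|\Theta_i\|\quad(\Theta_i\in C\cap M_{k_i}).
\end{equation}
By Lemma \ref{separated} we may suppose that all the $\Theta_i$ are $m$-separated, where $m\geq\sum_ik_i$. Call a letter \textit{large} if its index exceeds $m$. Only finitely many words of length $k_i$ have no large letter, so in \eqref{eqdiamond} we may assume that each $u_i$ has one. By separation, we may also assume that the index of each large letter of $u_i$ exceeds all indices of $u_{i+1},\ldots,u_n$.

Then no large letter cancels in the product. Its reduced form is $u_1'\cdots u_n'$, where $u_i'$ is a subword of $u_i$ containing all its large letters. Mark a letter of greatest index in each $u_i'$. Any two marked positions form a dominated pair, and this pair is counted by $q$ because the whole word has length at most $m$. Lemma \ref{weight} now gives $\omega(u_1\cdots u_n)\leq2^{-\binom n2}\prod_i\omega(u_i)$, and \eqref{eqnil} follows.

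Summing over the lengths, we see that every element of $C/Z$ is quasi-nilpotent for $\Diamond$. Hence $\rad(M,\Diamond)=C$.

To prove that $\rad(M,\Box)=Z$, it is enough to show that $\Phi=\sum_{j\geq k}\Phi_j$ is not in this radical whenever $\Phi_j\in M_j$ and $\Phi_k\neq0$. Choose $f$ with $|f|\leq\omega$ and $\langle\Phi_k,f\rangle=c>0$. Let $\Psi$ be a weak*-accumulation point of the sequence $(\delta_{x_m}/\omega(x_m))$. Define
$$f_n(w)=\prod_{i=1}^nf(u_i)\,\omega(x_{m_i})$$
if $w=u_1x_{m_1}\cdots u_nx_{m_n}$ as a reduced word, where $|u_i|=k$ and each $m_i$ exceeds all earlier indices. Put $f_n=0$ elsewhere. By Lemma \ref{pairs}(ii), $|f_n|\leq K^n\omega$, where $K=(2k+2)2^{k^2}$.

Let $\Theta_i\in M_{k_i}$, where $k_i\geq k$. We claim that
$$\langle\Theta_1\Box\Psi\Box\cdots\Box\Theta_n\Box\Psi,f_n\rangle=
\begin{cases}\prod_i\langle\Theta_i,f\rangle&\text{if $k_i=k$ for all $i$},\\0&\text{otherwise}.\end{cases}$$
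Again we may suppose that the $\Theta_i$ are $m$-separated. In \eqref{eqbox} we can then require that $m_i$ exceeds $m$ and all earlier indices, and that $u_{i+1}$ does not have $m_i$ as an index. No cancellation occurs, and the claim follows.

Consequently $\langle(\Phi\Box\Psi)^{\Box n},f_n\rangle=c^n$, and $\Phi\Box\Psi$ has spectral radius at least $c/K$. This proves that $\rad(M,\Box)=Z$. Finally, $C/Z$ is an ideal in the semisimple algebra $(M/Z,\Box)$, and it is non-zero because $\Psi\in C\setminus Z$.
\end{proof}

\begin{remark}\label{symmetric}
There is also a symmetric weight on $\F_\infty$ for which the radicals differ. Define $\omega^+$ in the same way as $\omega$, but count only those pairs whose left-hand letter has exponent $+1$. Lemma \ref{weight} holds for $\omega^+$, so $\widetilde\omega(w)=\omega^+(w)\omega^+(w^{-1})$ is a symmetric weight. Define $M_k$, $Z$ and $\Psi$ using $\widetilde\omega$. As before, $Z$ is an ideal of square zero for both products.

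If $m_1<\cdots<m_n$, then no pairs are counted in $x_{m_1}\cdots x_{m_n}$ or in its inverse. Thus $\langle\Psi^{\Box n},\widetilde\omega\rangle=(n+1)^24^{-n}$, and $\Psi$ is not in the radical for $\Box$.

On the other hand, let $\Theta_i\in M_{k_i}$. We repeat the proof of \eqref{eqnil} for the product $x_{m_1}u_1\cdots x_{m_n}u_n$, with $m\geq n+\sum_ik_i$. We may require each $m_i$ to exceed $m$ and all later indices, and we now mark the letters $x_{m_i}$. This gives
$$\|\Psi\Diamond\Theta_1\Diamond\cdots\Diamond\Psi\Diamond\Theta_n\|\leq2^{-\binom n2}\prod_i\|\Theta_i\|.$$
So $\Psi\Diamond\Theta$ is quasi-nilpotent modulo $Z$ for every $\Theta$, and $\Psi$ belongs to the radical for $\Diamond$.
\end{remark}

\end{document}
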